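\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,esint,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assump}{Assumption}
\renewcommand{\theassump}{\Alph{assump}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\zero}{\mathbf{0}}
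\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dz}{\,\mathrm{d}z}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title{Partial regularity for degenerate parabolic systems with general growth via a single blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ok, Scilla and Stroffolini on the partial H\"older continuity of the gradient for degenerate parabolic systems with $\phi$-growth. The excess is measured by the monotonicity form of the vector field, which passes to the limit under blow-up. One decay step then covers both the degenerate and the nondegenerate regime. The proof uses no caloric approximation, Lipschitz truncation or higher integrability of the gradient. From the theory of the $\phi$-Laplace system it needs only the continuity of the gradient.
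\end{abstract}

\maketitle

\section{Introduction}

This paper concerns weak solutions $\bu:\Omega_T\to\R^N$ of the parabolic system
\begin{equation}\label{system}
\partial_t\bu-\div\bA(D\bu)=\zero\quad\text{in }\ \Omega_T=\Omega\times(0,T),
\end{equation}
where $\Omega\subset\R^n$ is open and $n\ge2$. The field $\bA$ is monotone, its growth is governed by an Orlicz function $\phi$, and near the origin it is close to
\[
\bA_\phi(\bP):=\frac{\phi'(|\bP|)}{|\bP|}\bP ;
\]
see Assumption~\ref{Ass}. Without radial structure, even stationary solutions may have singularities \cite{Min06}, so one looks for regularity off a closed null set.

For the radial field itself there are no singularities. DiBenedetto and Friedman \cite{DF85} proved H\"older continuity of the gradient for $\phi(s)=s^p$, using cylinders whose height is adapted to the size of the gradient. For general $\phi$ this is a theorem of Ok, Scilla and Stroffolini \cite{OSSa}, which builds on work of Lieberman \cite{Lie06}.

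Partial regularity for \eqref{system} with degenerate $p$-growth is due to B\"ogelein, Duzaar and Mingione \cite{BDM13}. B\"auerlein \cite{Bau24} extended their result to H\"older continuous coefficients and shortened part of the argument by a new a priori estimate for the $p$-Laplace system. Nondegenerate systems with Orlicz growth were treated by Foss, Isernia, Leone and Verde \cite{FILV}, and degenerate ones by Ok, Scilla and Stroffolini \cite{OSSb}.

The proofs in \cite{BDM13,Bau24,OSSb} distinguish two regimes. If the excess is small relative to the mean gradient, the solution is compared with a solution of a linear system. Otherwise it is compared with a solution of the radial system. Each regime has its own approximation lemma and decay estimate, and an iteration has to follow the passage from one to the other. In \cite{OSSb} this requires parabolic Lipschitz truncation, Calder\'on--Zygmund estimates in Orlicz spaces, the $\phi$-caloric approximation of \cite{DSSV17}, and higher integrability for shifted $N$-functions. It also requires a description of radial solutions in terms of a switching radius, extracted from the proofs in \cite{OSSa}.

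Here we prove the main theorem of \cite{OSSb} without these tools. We consider the condition
\begin{equation}\label{intro}
\fint_Q\big(\bA(D\bu)-\bA(\bP)\big):(D\bu-\bP)\dz\le\mu^2\,\frac{\phi'(\lambda)}{\lambda},\qquad \lambda=|\bP|+\mu,
\end{equation}
on a cylinder $Q$ that is intrinsic at level $\lambda$. We show that if $\mu$ is small, then \eqref{intro} holds on a smaller cylinder with a new matrix $\bP$ and with $\mu/2$ in place of $\mu$. Two observations make this short. First, the integrand in \eqref{intro} converges under blow-up, because the energy identity expresses it through terms of lower order. Second, no relation between $\mu$ and $|\bP|$ is imposed, so the step can be repeated indefinitely. The two regimes survive only as two possible forms of the limit system, and in both the gradient is continuous. Since we argue by contradiction, the H\"older exponent is not explicit.

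The ingredients have classical origins. Blow-up proofs of partial regularity go back to Giusti and Miranda \cite{GM68}; see \cite{GG73} for parabolic systems and \cite{Eva86} for quasiconvex integrals. We identify the limit by Minty's argument \cite{Min62}, localized and with constant matrices, as Murat and Tartar do in homogenization \cite{Tar09}. Compactness arguments that are uniform in the slope of the approximating affine map, with separate treatment of large and bounded slopes, were used by Imbert and Silvestre \cite{IS13} for degenerate scalar elliptic equations. The one deep result we quote is the regularity of the radial system \cite{OSSa}. It is also an input of \cite{OSSb}, and we need only its qualitative statement.

With $\bV$ as in \eqref{V}, the result reads as follows. Remark~\ref{rem:ell} explains how the ellipticity hypothesis of \cite{OSSb} is to be understood.

\begin{theorem}[{\cite[Theorem 1.1]{OSSb}}]\label{mainthm}
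Suppose that $\bA$ satisfies Assumption~\ref{Ass} and that $\bu$ is a weak solution to \eqref{system}. Put
\begin{align*}
\Sigma_1&:=\Big\{z_0\in\Omega_T:\ \liminf_{r\to0^+}\fint_{Q_r(z_0)}|\bV(D\bu)-(\bV(D\bu))_{Q_r(z_0)}|^2\dz>0\Big\},\\
\Sigma_2&:=\Big\{z_0\in\Omega_T:\ \limsup_{r\to0^+}|(D\bu)_{Q_r(z_0)}|=\infty\Big\}.
\end{align*}
Then $D\bu\in C^{\alpha,\frac\alpha2}_\loc(U)$ for an exponent $\alpha=\alpha(n,N,p,q,\nu,L,\gamma)\in(0,1)$ and an open set $U\subset\Omega_T$ with $\Omega_T\setminus U\subset\Sigma_1\cup\Sigma_2$. In particular, $|\Omega_T\setminus U|=0$.
\end{theorem}

\textit{Overview of the paper.} Section~\ref{sec:prelim} contains the notation, the hypotheses and the quoted results. Section~\ref{sec:compact} proves a compactness result for monotone systems. The decay step is derived from it in Section~\ref{sec:decay} and iterated in Section~\ref{sec:iter}.

\section{Preliminaries}\label{sec:prelim}

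\subsection{Notation}
For $z_0=(x_0,t_0)$ let $Q_{r,\tau}(z_0):=B_r(x_0)\times(t_0-\tau,t_0+\tau)$ and $Q_r(z_0):=Q_{r,r^2}(z_0)$. The center is omitted when it is the origin. If $Q=Q_{r,\tau}(z_0)$ and $\kappa>0$, we write
\[
\kappa Q(z):=Q_{\kappa r,\kappa^2\tau}(z),\qquad \kappa Q:=\kappa Q(z_0).
\]
Thus $\frac14Q(z)\subset Q$ whenever $z\in\frac12Q$. The mean of $f$ over $Q$ is $(f)_Q$. Constants $c$, and those implicit in $\sim$, depend only on $n,N,p,q,\nu,L,\gamma$ unless we indicate otherwise. The \emph{monotonicity form} of a field $\bF:\R^{Nn}\to\R^{Nn}$ is
\[
E_{\bF}(\bX,\bP):=\big(\bF(\bX)-\bF(\bP)\big):(\bX-\bP),
\]
and $\bF$ is monotone if $E_\bF\ge0$.

\subsection{Orlicz functions and related operators}
Fix exponents $\frac{2n}{n+2}<p<2<q$, and let $q'=\frac q{q-1}$. We denote by $\cN$ the class of $N$-functions $\psi\in C^1([0,\infty))\cap C^2((0,\infty))$ such that
\begin{equation}\label{pq}
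p-1\le\frac{s\psi''(s)}{\psi'(s)}\le q-1\qquad\text{for all } s>0 .
\end{equation}
For $\psi\in\cN$ and $\kappa\ge1$, integration gives
\begin{equation}\label{doubling}
\kappa^{p-1}\psi'(s)\le\psi'(\kappa s)\le\kappa^{q-1}\psi'(s),\qquad
\psi(\kappa s)\le\kappa^q\psi(s),\qquad p\psi(s)\le s\psi'(s)\le q\psi(s).
\end{equation}
The conjugate function $\psi^*(s):=\sup_{t\ge0}(st-\psi(t))$ is doubling as well, and
\begin{equation}\label{young}
\psi^*(\psi'(s))\le q\psi(s),\qquad \psi'(s)t\le q\big(\psi(s)+\psi(t)\big).
\end{equation}
If $\psi'(1)=1$, then $s^{p-1}\le\psi'(s)\le s^{q-1}$ for $s\ge1$, and therefore
\begin{equation}\label{powers}
s^p+\psi'(s)^{q'}\le c\,(1+\psi(s))\qquad\text{for all } s\ge0.
\end{equation}
We also use Poincar\'e's inequality \cite[Theorem 7]{DE08}:
\begin{equation}\label{poincare}
\int_{B_1}\psi(|f-(f)_{B_1}|)\dx\le c\int_{B_1}\psi(|Df|)\dx .
\end{equation}

Given $\phi\in\cN$, set
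\begin{equation}\label{V}
\omega(s):=\frac{\phi'(s)}{s},\qquad \bV(\bP):=\sqrt{\omega(|\bP|)}\,\bP,\qquad \bV(\zero):=\zero .
\end{equation}
The map $\bV$ is a homeomorphism of $\R^{Nn}$. By \eqref{pq} we have $\omega\sim\phi''$ and $s\omega'(s)/\omega(s)\in[p-2,q-2]$. Hence
\begin{equation}\label{omega}
\omega(s)\le\kappa^q\omega(t)\qquad\text{whenever }\ \kappa^{-1}\le s/t\le\kappa .
\end{equation}
The \emph{intrinsic cylinder} at level $\lambda>0$ is $Q^\lambda_r(z_0):=Q_{r,\,r^2/\omega(\lambda)}(z_0)$.

\subsection{Shifted $N$-functions}
Following \cite{DE08}, for $a\ge0$ we define $\phi_a$ by $\phi_a(0)=0$ and $\phi_a'(s)=\omega(a+s)s$. Since $p<2<q$, the bound on $s\omega'/\omega$ shows that $\phi_a\in\cN$. Uniformly in $a$,
\begin{equation}\label{shift}
\phi_a(s)\sim\omega(a+s)s^2,\qquad \phi(a+s)\sim\phi_a(s)+\phi(a),
\end{equation}
and by \cite[Lemma 3]{DE08},
\begin{equation}\label{Vequiv}
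|\bV(\bX)-\bV(\bP)|^2\sim\phi_{|\bP|}(|\bX-\bP|).
\end{equation}

\subsection{Assumption and weak solution}

\begin{assump}\label{Ass}
The field $\bA:\R^{Nn}\to\R^{Nn}$ is continuous, and $C^1$ away from the origin. There are $\phi\in\cN$, $0<\nu\le1\le L$ and $\gamma\in(0,1)$ with the following properties.
\begin{itemize}
\item[(A1)] For all $\bP\ne\zero$ and all $\bX$,
\begin{gather}
|\bA(\bP)|+|D\bA(\bP)||\bP|\le L\phi'(|\bP|),\label{growth}\\
E_\bA(\bX,\bP)\ge\nu\,\phi''(|\bX|+|\bP|)\,|\bX-\bP|^2.\label{monotone}
\end{gather}
\item[(A2)] For all $\bP\neq\zero$ and $|\bX-\bP|\le\frac12|\bP|$,
\[
|D\bA(\bX)-D\bA(\bP)|+|D\bA_\phi(\bX)-D\bA_\phi(\bP)|\le L\Big(\frac{|\bX-\bP|}{|\bP|}\Big)^\gamma\phi''(|\bP|).
\]
Here $D\bA_\phi$ is the Hessian of $\bP\mapsto\phi(|\bP|)$.
\item[(A3)] For each $\epsilon>0$ there is $\delta(\epsilon)>0$ such that $|\bA(\bP)-\bA_\phi(\bP)|\le\epsilon\phi'(|\bP|)$ whenever $|\bP|\le\delta(\epsilon)$.
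\end{itemize}
\end{assump}

From \eqref{growth} we get
\begin{equation}\label{Aupper}
|\bA(\bX)-\bA(\bP)|\le c\,\phi'_{|\bP|}(|\bX-\bP|).
\end{equation}
Indeed, if $|\bX-\bP|\le\frac12|\bP|$ we integrate $D\bA$ along the segment. Otherwise $|\bX-\bP|\sim|\bP|+|\bX-\bP|$ and the bound on $|\bA|$ suffices. Together with \eqref{monotone} and \eqref{Vequiv}, this gives
\begin{equation}\label{Eequiv}
E_\bA(\bX,\bP)\sim\phi_{|\bP|}(|\bX-\bP|)\sim|\bV(\bX)-\bV(\bP)|^2 .
\end{equation}

A \emph{weak solution} to \eqref{system} is a distributional solution in the class
\[
C_\loc(0,T;L^2_\loc(\Omega,\R^N))\cap L^\phi_\loc(0,T;W^{1,\phi}_\loc(\Omega,\R^N)).
\]
For a field whose growth is governed by another function $\psi\in\cN$, we use the same definition with $\psi$ in place of $\phi$.

\begin{remark}\label{rem:ell}
In \cite{OSSb}, ellipticity of $D\bA$ is displayed on rank-one matrices only. Inequality \eqref{monotone} is then recorded as a consequence and used in the Caccioppoli inequality. It does follow from ellipticity on all matrices, but not from the rank-one condition, so we list it among the hypotheses.

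With the rank-one condition alone the theorem would be false. M\"uller and \v Sver\'ak \cite[Section 4]{MS03} construct a smooth strongly quasiconvex $f$ on $\R^{2\times2}$ with $D^2f$ bounded, and a Lipschitz, nowhere $C^1$ solution of $\div Df(D\bw)=\zero$. Put $\bH(\bX)=Df(\bX)-Df(\zero)-\bX$. Take a smooth compactly supported cutoff $0\le\chi\le1$ that equals $1$ on the range of $D\bw$, with $\sup|\bX||D\chi(\bX)|$ small. For $|\bP_0|$ large, the field $\bA(\bX)=\bX+(\chi\bH)(\bX-\bP_0)$ is uniformly elliptic on rank-one matrices, and it is the identity outside a compact set not containing $\zero$. It therefore satisfies \eqref{growth}, (A2) and (A3) with $\phi(s)=s^2/2$. Yet $\bw+\bP_0x$ is a stationary solution to \eqref{system} that is nowhere $C^1$.
\end{remark}

\subsection{Quoted results}

\begin{theorem}\label{thm:model}
Weak solutions of the following systems have a continuous spatial gradient.
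\begin{itemize}
\item[(i)] $\partial_t\bv=\div(\cA D\bv)$, where $\cA$ is a constant linear map with $\cA\bX:\bX>0$ for $\bX\ne\zero$.
\item[(ii)] $\partial_t\bv=\div\bA_\Phi(D\bv)$, where $\Phi\in\cN$ and, for $\bP\neq\zero$ and $|\bX-\bP|\le\frac12|\bP|$,
\begin{equation}\label{hessian}
|D\bA_\Phi(\bX)-D\bA_\Phi(\bP)|\le L\Big(\frac{|\bX-\bP|}{|\bP|}\Big)^\gamma\Phi''(|\bP|).
\end{equation}
\end{itemize}
\end{theorem}

Part (i) is classical \cite{Cam66}. Part (ii) is contained in \cite[Theorem 1.1]{OSSa}; the normalization $\Phi(1)=1$ made there can be achieved by rescaling time. We also need two facts from real analysis.

\emph{The Aubin--Lions lemma} \cite[Corollary 4]{Sim87}. Let $X\subset Y\subset Z$ be Banach spaces, the first embedding being compact, and let $I$ be a bounded interval. A bounded sequence in $L^p(I;X)$ whose time derivatives are bounded in $L^1(I;Z)$ is relatively compact in $L^p(I;Y)$.

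\emph{The strong differentiation theorem} \cite{JMZ35}. If $f\in L^p_\loc$ with $p>1$, then for almost every $z$ the means of $|f-f(z)|$ over axis-parallel boxes shrinking to $z$ tend to zero. Each $Q_{r,\tau}(z)$ lies in a box of comparable measure, so
\begin{equation}\label{JMZ}
\lim_{r,\tau\to0^+}(f)_{Q_{r,\tau}(z)}=f(z)\qquad\text{for a.e. } z,
\end{equation}
with no restriction on the relative size of $r$ and $\tau$.

\section{Energy identity and compactness}\label{sec:compact}

We begin with the usual energy identity. It is stated for a general flux, because we shall apply it to a limit whose flux has not yet been identified.

\begin{lemma}\label{lem:energy}
Let $\psi\in\cN$ and $\bv\in L^2_\loc(Q_1)$. Suppose that $\bv,D\bv\in L^\psi(Q_1)$, $\bG\in L^{\psi^*}(Q_1)$ and $\partial_t\bv=\div\bG$ in distributions. Then $\bv\in C_\loc(-1,1;L^2_\loc(B_1))$. For every $\eta\in C_c^\infty(Q_1)$ and $\tau\in(-1,1]$,
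\begin{equation}\label{energy}
\frac12\int_{B_1\times\{\tau\}}\eta|\bv|^2\dx+\int_{Q_1\cap\{t<\tau\}}\eta\,\bG:D\bv\dz
=\int_{Q_1\cap\{t<\tau\}}\Big[\frac12|\bv|^2\partial_t\eta-\bG:(\bv\otimes D\eta)\Big]\dz .
\end{equation}
\end{lemma}

\begin{proof}
For smooth $\bv$ and $\bG$, multiply the equation by $\eta\bv$ and integrate by parts. In general, mollify in space and time. Since $\psi$ and $\psi^*$ are doubling, the mollifications of $\bv$, $D\bv$ and $\bG$ converge locally in $L^2\cap L^\psi$, $L^\psi$ and $L^{\psi^*}$, respectively. Applied to the difference of two mollifications, \eqref{energy} shows that they form a Cauchy family in $C_\loc(-1,1;L^2_\loc(B_1))$. We may therefore pass to the limit in every term.
\end{proof}

The next result says that the monotonicity form converges along sequences of solutions with bounded energy.

\begin{proposition}\label{prop:compact}
Let $\psi_k\in\cN$ with $\psi_k'(1)=1$, and let $\bF_k$ be continuous monotone fields such that
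\begin{equation}\label{structure}
|\bF_k(\bX)|\le c_0\psi_k'(|\bX|),\qquad \psi_k(|\bX|)\le c_0\,\bF_k(\bX):\bX
\end{equation}
with $c_0$ independent of $k$. Assume that $\bF_k\to\bF$ and $\psi_k\to\psi\in\cN$ locally uniformly. Let $\bv_k$ be weak solutions to $\partial_t\bv_k=\div\bF_k(D\bv_k)$ in $Q_1$ with
\begin{equation}\label{unit}
\fint_{Q_1}\bF_k(D\bv_k):D\bv_k\dz\le1 .
\end{equation}
Then there is a weak solution $\bv$ to $\partial_t\bv=\div\bF(D\bv)$ in $Q_1$ such that, along a subsequence,
\begin{equation}\label{Econv}
\int_{Q_1}\eta\,E_{\bF_k}(D\bv_k,\bX)\dz\ \longrightarrow\ \int_{Q_1}\eta\,E_{\bF}(D\bv,\bX)\dz
\end{equation}
for all $\bX\in\R^{Nn}$ and $\eta\in C_c^\infty(Q_1)$.
\end{proposition}

\begin{proof}
Write $\bG_k:=\bF_k(D\bv_k)$. In this proof constants may depend on $c_0$, but not on $k$.

\textit{Step 1. (Bounds)} By \eqref{structure}, \eqref{unit}, \eqref{young} and \eqref{powers},
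\begin{equation}\label{b1}
\int_{Q_1}\Big[\psi_k(|D\bv_k|)+\psi_k^*(|\bG_k|)+|D\bv_k|^p+|\bG_k|^{q'}\Big]\dz\le c .
\end{equation}
Fix $\zeta\in C_c^\infty(B_1)$ with integral one, and let $m_k(t):=\int_{B_1}\bv_k(x,t)\zeta(x)\dx$. The equation gives $m_k'=-\int_{B_1}\bG_kD\zeta\dx$, which is bounded in $L^1(-1,1)$. After subtracting a constant from $\bv_k$, we may thus assume $|m_k|\le c$. On almost every time slice,
\[
|(\bv_k)_{B_1}|\le|m_k|+c\fint_{B_1}|\bv_k-(\bv_k)_{B_1}|\dx .
\]
Hence \eqref{poincare} and Jensen's inequality yield
\begin{equation}\label{b2}
\int_{Q_1}\psi_k(|\bv_k|)\dz\le c .
\end{equation}
In particular, $\bv_k$ is bounded in $L^p(-1,1;W^{1,p}(B_1))$. Since $p>\frac{2n}{n+2}$, it is also bounded in $L^p(-1,1;L^2(B_1))$.

Let $\eta\in C_c^\infty(Q_1)$ and $S_k:=\sup_t\int_{B_1}\eta^2|\bv_k|^2\dx$, which is finite. Apply \eqref{energy} with $\eta^2$ in place of $\eta$, and drop the term containing $\bG_k:D\bv_k\ge0$. By \eqref{young}, \eqref{b1} and \eqref{b2}, the product $|\bG_k||\bv_k|$ is bounded in $L^1(Q_1)$. Therefore
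\[
S_k\le c_\eta+c_\eta\int_{Q_1}|\eta||\bv_k|^2\dz\le c_\eta+c_\eta S_k^{1/2}\int_{-1}^1\|\bv_k(t)\|_{L^2(B_1)}\dt\le c_\eta\big(1+S_k^{1/2}\big),
\]
and so
\begin{equation}\label{b3}
S_k\le c_\eta .
\end{equation}

Next put $\bw:=\eta\bv_k$. By \eqref{young}, $|D[\psi_k(|\bw|)]|\le q(\psi_k(|\bw|)+\psi_k(|D\bw|))$. On almost every slice, H\"older's inequality and the embedding $W^{1,1}_0\subset L^{n/(n-1)}$ give
\[
\int_{B_1}\psi_k(|\bw|)|\bw|^{2/n}\dx\le\|\bw\|_{L^2}^{2/n}\,\|\psi_k(|\bw|)\|_{L^{n/(n-1)}}
\le cS_k^{1/n}\int_{B_1}\big[\psi_k(|\bw|)+\psi_k(|D\bw|)\big]\dx .
\]
Integrating in time, we see that $\psi_k(|\bv_k|)|\bv_k|^{2/n}$ is bounded in $L^1_\loc(Q_1)$. With $\sigma:=\frac2{nq}$, \eqref{doubling} gives $\psi_k(s^{1+\sigma})\le1+s^{2/n}\psi_k(s)$. Thus, by \eqref{young}, for every compact set $C\subset Q_1$,
\begin{equation}\label{b4}
\int_C|\bG_k||\bv_k|^{1+\sigma}\dz\le c\int_C\big[\psi_k(|D\bv_k|)+\psi_k(|\bv_k|^{1+\sigma})\big]\dz\le c_C .
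\end{equation}

\textit{Step 2. (Passage to the limit)} The derivatives $\partial_t\bv_k=\div\bG_k$ are bounded in $L^{q'}(-1,1;W^{-1,q'}(B_1))$, and $W^{1,p}(B_1)$ embeds compactly in $L^2(B_1)$. By the Aubin--Lions lemma, along a subsequence,
\[
\bv_k\to\bv\ \text{ in }L^p(-1,1;L^2(B_1))\text{ and a.e.},\qquad D\bv_k\rightharpoonup D\bv\ \text{ in }L^p,\qquad\bG_k\rightharpoonup\bG\ \text{ in }L^{q'} .
\]
Then $\partial_t\bv=\div\bG$. Interpolation with \eqref{b3} shows that $\bv_k\to\bv$ in $L^2_\loc(Q_1)$.

We claim that $\bv,D\bv\in L^\psi(Q_1)$ and $\bG\in L^{\psi^*}(Q_1)$. Extend all functions by zero, and let $\zeta_h$ be a standard mollifier on $\R^{n+1}$. For fixed $h$, weak convergence gives $\bG_k*\zeta_h\to\bG*\zeta_h$ pointwise. By the definition of the conjugate, $\psi^*(s)\le\liminf_k\psi_k^*(s_k)$ whenever $s_k\to s$. The inequalities of Fatou and Jensen then give
\[
\int\psi^*(|\bG*\zeta_h|)\dz\le\liminf_{k\to\infty}\int\psi_k^*(|\bG_k*\zeta_h|)\dz\le\liminf_{k\to\infty}\int_{Q_1}\psi_k^*(|\bG_k|)\dz\le c ,
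\]
and we let $h\to0$. The same argument with $\psi_k$ applies to $\bv$ and $D\bv$. Consequently, Lemma~\ref{lem:energy} applies to $\bv$ and $\bG$.

Let $T_M$ be the nearest-point projection of $\R^N$ onto the closed ball of radius $M$. Then $T_M\bv_k\to T_M\bv$ in $L^q(Q_1)$, so $\bG_k\otimes T_M\bv_k\rightharpoonup\bG\otimes T_M\bv$ in $L^1(Q_1)$. By \eqref{b4},
\[
\int_C|\bG_k||\bv_k-T_M\bv_k|\dz\le c_CM^{-\sigma},
\]
while $|\bG||\bv|\in L^1(Q_1)$. Letting $k\to\infty$ and then $M\to\infty$, we find that $\bG_k\otimes\bv_k\to\bG\otimes\bv$ in distributions. Hence the right-hand side of \eqref{energy} for $\bv_k$, with $\tau=1$, converges to the right-hand side for $\bv$. The left-hand sides must then converge too:
\[
\int_{Q_1}\eta\,\bG_k:D\bv_k\dz\ \longrightarrow\ \int_{Q_1}\eta\,\bG:D\bv\dz .
\]
The other terms of $E_{\bF_k}(D\bv_k,\bX)$ pass to the limit by weak convergence. Thus, for every $\bX$ and $\eta$,
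\begin{equation}\label{Econv0}
\int_{Q_1}\eta\,E_{\bF_k}(D\bv_k,\bX)\dz\ \longrightarrow\ \int_{Q_1}\eta\,\big(\bG-\bF(\bX)\big):(D\bv-\bX)\dz .
\end{equation}

\textit{Step 3. (Identification of the flux)} The left-hand side of \eqref{Econv0} is nonnegative whenever $\eta\ge0$. Therefore, at almost every $z$,
\[
\big(\bG(z)-\bF(\bX)\big):(D\bv(z)-\bX)\ge0
\]
for all rational $\bX$, and by continuity for all $\bX$. Take $\bX=D\bv(z)-s\bY$, divide by $s>0$ and let $s\to0$. Since $\bY$ is arbitrary, $\bG(z)=\bF(D\bv(z))$. So $\bv$ is a weak solution, and \eqref{Econv0} is \eqref{Econv}.
\end{proof}

\section{Excess decay}\label{sec:decay}

\begin{definition}
Let $\bu$ be a weak solution to \eqref{system}, let $\bP\in\R^{Nn}$ and $\mu>0$, and set $\lambda:=|\bP|+\mu$. A \emph{$(\bP,\mu)$-cylinder} for $\bu$ is a cylinder $Q=Q^\lambda_r(z_0)\Subset\Omega_T$ such that
\begin{equation}\label{flat}
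\fint_QE_\bA(D\bu,\bP)\dz\le\mu^2\omega(\lambda).
\end{equation}
\end{definition}

On such a cylinder, \eqref{Eequiv} and \eqref{shift} give $\fint_Q\phi_{|\bP|}(|D\bu-\bP|)\dz\le c\phi_{|\bP|}(\mu)$. By Jensen's inequality,
\begin{equation}\label{mean}
|(D\bu)_Q-\bP|\le c\mu .
\end{equation}
We rescale $Q$ to $Q_1$ by setting
\begin{equation}\label{scaling}
\begin{gathered}
\bv(x,t):=\frac{\bu\big(x_0+rx,\ t_0+r^2t/\omega(\lambda)\big)-r\bP x}{\mu r},\\
\bF(\bX):=\frac{\bA(\bP+\mu\bX)-\bA(\bP)}{\mu\,\omega(\lambda)},\qquad
\psi(s):=\frac{\phi_{|\bP|}(\mu s)}{\mu^2\omega(\lambda)} .
\end{gathered}
\end{equation}
Then $\psi\in\cN$ and $\psi'(s)=s\,\omega(|\bP|+\mu s)/\omega(\lambda)$, so $\psi'(1)=1$. The field $\bF$ is monotone. By \eqref{Aupper} and \eqref{Eequiv} it satisfies \eqref{structure}, with $c_0$ independent of $\bP$ and $\mu$. The map $\bv$ is a weak solution to $\partial_t\bv=\div\bF(D\bv)$ in $Q_1$. At corresponding points we have $D\bu=\bP+\mu D\bv$ and
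\begin{equation}\label{Escale}
E_\bA(D\bu,\bP+\mu\bX)=\mu^2\omega(\lambda)\,E_\bF(D\bv,\bX).
\end{equation}
Taking $\bX=\zero$ shows that \eqref{flat} is precisely the normalization \eqref{unit}.

We now determine the limits of the rescaled fields. We let $\bA$ and $\phi$ vary along the sequence, so that the final exponent will depend only on the structural constants.

\begin{lemma}\label{lem:limit}
Let $\bA_k,\phi_k$ satisfy Assumption~\ref{Ass} with fixed $p,q,\nu,L,\gamma$, and with functions $\delta_k$ in {\rm(A3)}. Let $\bP_k\in\R^{Nn}$ and $0<\mu_k\le\frac1k\delta_k(\frac1k)$, and define $\bF_k,\psi_k$ by \eqref{scaling}. Then, along a subsequence, $\bF_k\to\bF$ and $\psi_k\to\psi\in\cN$ locally uniformly, and every weak solution to $\partial_t\bv=\div\bF(D\bv)$ has a continuous spatial gradient.
\end{lemma}

\begin{proof}
Put $\omega_k(s):=\phi_k'(s)/s$, $\lambda_k:=|\bP_k|+\mu_k$ and $a_k:=|\bP_k|/\mu_k$. After passing to a subsequence, one of two cases occurs.

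\textit{Case 1: $a_k\to\infty$.} By \eqref{omega}, $\psi_k'(s)\to s$ locally uniformly, so $\psi(s)=s^2/2$. By \eqref{growth} and \eqref{omega}, the linear maps $\cA_k:=D\bA_k(\bP_k)/\omega_k(\lambda_k)$ are bounded, and we may assume $\cA_k\to\cA$. By (A2),
\[
|\bF_k(\bX)-\cA_k\bX|\le c\,(|\bX|/a_k)^\gamma|\bX|\qquad\text{for }\ |\bX|\le a_k/2 .
\]
Hence $\bF(\bX)=\cA\bX$, and \eqref{structure} gives $\cA\bX:\bX\ge|\bX|^2/(2c_0)$. Theorem~\ref{thm:model}(i) applies.

\textit{Case 2: $\bP_k/\mu_k\to\bar\bP\in\R^{Nn}$.} The functions
\[
\Phi_k(s):=\frac{\phi_k(\mu_ks)}{\mu_k^2\omega_k(\lambda_k)}
\]
belong to $\cN$ and satisfy \eqref{hessian}, because both conditions are invariant under this scaling. Moreover, $\Phi_k'(a_k+1)=a_k+1$, and $a_k$ is bounded. By \eqref{doubling}, the $\Phi_k'$ are locally bounded above and away from zero on $(0,\infty)$, uniformly in $k$, and they are uniformly $O(s^{p-1})$ near $0$. By \eqref{pq} and by \eqref{hessian} on a ray, the $\Phi_k''$ are locally bounded and equicontinuous on $(0,\infty)$.

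The Arzel\`a--Ascoli theorem gives a subsequence with $\Phi_k\to\Phi$ in $C^1_\loc([0,\infty))$ and in $C^2_\loc((0,\infty))$. The limit belongs to $\cN$ and satisfies \eqref{hessian}. Also $\psi_k=(\Phi_k)_{a_k}\to\Phi_{|\bar\bP|}=:\psi$ locally uniformly.

If $|\bX|\le k$, then $|\mu_k\bX|\le\delta_k(1/k)$, and (A3) yields
\[
\bigg|\frac{\bA_k(\mu_k\bX)}{\mu_k\omega_k(\lambda_k)}-\bA_{\Phi_k}(\bX)\bigg|\le\frac1k\Phi_k'(|\bX|).
\]
Hence $\bF_k$ converges locally uniformly to $\bF(\bX)=\bA_\Phi(\bar\bP+\bX)-\bA_\Phi(\bar\bP)$. If $\bv$ is a weak solution for $\bF$, then $\bv+\bar\bP x$ is a weak solution for $\bA_\Phi$; it has the required integrability by \eqref{shift}. Theorem~\ref{thm:model}(ii) applies.
\end{proof}

The following decay step is the only one we need.

\begin{proposition}\label{prop:decay}
There is $\epsilon=\epsilon(n,N,p,q,\nu,L,\gamma)\in(0,\frac14]$ with the following property. Let $\bA$ satisfy Assumption~\ref{Ass}, let $\bu$ be a weak solution to \eqref{system}, and let $Q$ be a $(\bP,\mu)$-cylinder with $\mu\le\epsilon\delta(\epsilon)$. Then every $z\in\frac12Q$ is the center of a $(\bP',\mu/2)$-cylinder $Q'$ with
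\[
|\bP'-\bP|\le\mu/\epsilon\qquad\text{and}\qquad\epsilon Q(z)\subset Q'\subset\tfrac14Q(z).
\]
\end{proposition}

\begin{proof}
Suppose not. Then for each $k\ge4$ the assertion with $\epsilon=1/k$ fails for some $\bA_k,\phi_k,\bu_k$, some $(\bP_k,\mu_k)$-cylinder $Q^{(k)}$ of radius $r_k$ with $\mu_k\le\frac1k\delta_k(\frac1k)$, and some $z_k\in\frac12Q^{(k)}$. Define $\bv_k,\bF_k,\psi_k$ by \eqref{scaling}, and let $\tilde z_k\in Q_{1/2}$ be the point corresponding to $z_k$.

We pass to a subsequence along which $\tilde z_k\to z_*\in\overline{Q_{1/2}}$ and the conclusions of Lemma~\ref{lem:limit} and Proposition~\ref{prop:compact} hold. Thus \eqref{Econv} holds, and the limit $\bv$ has a continuous gradient in $Q_1$. Set
\[
\bX:=D\bv(z_*),\qquad\bP_k':=\bP_k+\mu_k\bX,\qquad\lambda_k':=|\bP_k'|+\mu_k/2 .
\]
By the triangle inequality, $\lambda_k'\le(1+|\bX|)\lambda_k$ and $\lambda_k\le2(1+|\bX|)\lambda_k'$. Hence \eqref{omega} gives
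\begin{equation}\label{ratio}
K^{-1}\le\frac{\omega_k(\lambda_k)}{\omega_k(\lambda_k')}\le K,\qquad\text{where }\ K:=(2+2|\bX|)^q .
\end{equation}
The function $E_\bF(D\bv,\bX)$ is continuous and vanishes at $z_*$. We can therefore fix $\rho\in(0,\frac18)$ such that
\begin{equation}\label{rho}
(3K)^{n+2}\sup_{Q_{3\rho}(z_*)}E_\bF(D\bv,\bX)<\frac1{4K}.
\end{equation}
Note that $Q_{3\rho}(z_*)\Subset Q_1$.

Let $Q_k'$ be the intrinsic cylinder for $\phi_k$ at level $\lambda_k'$, with center $z_k$ and radius $\rho r_k/\sqrt K$. Let $\widetilde Q_k$ be its image in the rescaled variables. By \eqref{ratio},
\begin{equation}\label{nested}
Q_{\rho/K}(\tilde z_k)\subset\widetilde Q_k\subset Q_\rho(\tilde z_k),
\end{equation}
and the last cylinder lies in $Q_{2\rho}(z_*)$ for large $k$. Choose $\eta\in C_c^\infty(Q_{3\rho}(z_*))$ with $0\le\eta\le1$ and $\eta=1$ on $Q_{2\rho}(z_*)$. Since $E_{\bF_k}\ge0$, \eqref{Econv} and \eqref{rho} imply
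\[
\limsup_{k\to\infty}\fint_{\widetilde Q_k}E_{\bF_k}(D\bv_k,\bX)\dz\le\frac1{|Q_{\rho/K}|}\int_{Q_1}\eta\,E_\bF(D\bv,\bX)\dz<\frac1{4K}.
\]
By \eqref{Escale} and \eqref{ratio}, for large $k$,
\[
\fint_{Q_k'}E_{\bA_k}(D\bu_k,\bP_k')\dz\le\frac{\mu_k^2\,\omega_k(\lambda_k)}{4K}\le\Big(\frac{\mu_k}2\Big)^2\omega_k(\lambda_k').
\]
So $Q_k'$ is a $(\bP_k',\mu_k/2)$-cylinder centered at $z_k$. If in addition $k\ge\max\{|\bX|,K/\rho\}$, then $|\bP_k'-\bP_k|\le k\mu_k$, and \eqref{nested} gives $\frac1kQ^{(k)}(z_k)\subset Q_k'\subset\frac14Q^{(k)}(z_k)$. This contradicts the choice of the sequence.
\end{proof}

\section{Iteration and proof of Theorem~\ref{mainthm}}\label{sec:iter}

Fix $\epsilon$ as in Proposition~\ref{prop:decay}, and put
\[
\mu_0:=\epsilon\delta(\epsilon),\qquad\alpha:=\frac{\log2}{\log(1/\epsilon)}\in(0,\tfrac12].
\]

\begin{lemma}\label{lem:iter}
If $Q$ is a $(\bP,\mu)$-cylinder with $\mu\le\mu_0$, then
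\begin{equation}\label{sup}
|D\bu-\bP|\le2\mu/\epsilon\qquad\text{a.e. in }\ \tfrac12Q,
\end{equation}
and $D\bu$ has a representative in $C^{\alpha,\frac\alpha2}_\loc(\frac12Q)$.
\end{lemma}

\begin{proof}
Let $z\in\frac12Q$. The condition $\mu\le\mu_0$ is preserved when $\mu$ is halved, so we can apply Proposition~\ref{prop:decay} repeatedly at $z$. For $j\ge1$ we obtain $(\bP_j,2^{-j}\mu)$-cylinders $Q^{(j)}$ centered at $z$ with
\[
\epsilon^jQ(z)\subset Q^{(j)}\subset4^{-j}Q(z),\qquad|\bP_j-\bP|\le\sum_{i=0}^{j-1}\frac{2^{-i}\mu}{\epsilon}\le\frac{2\mu}\epsilon .
\]
By \eqref{mean}, $|(D\bu)_{Q^{(j)}}-\bP|\le2\mu/\epsilon+c\,2^{-j}\mu$. Since $D\bu\in L^p_\loc$ and the cylinders $Q^{(j)}$ shrink to $z$, \eqref{JMZ} proves \eqref{sup}.

Now apply \eqref{sup} to $Q^{(j)}$ in place of $Q$. For every $z\in\frac12Q$ and $j\ge1$,
\[
\operatorname*{ess\,osc}_{\frac12\epsilon^jQ(z)}D\bu\le\frac{4\mu}{\epsilon}\,2^{-j}=\frac{4\mu}{\epsilon}\,(\epsilon^j)^\alpha .
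\]
Hence there are $C,\rho_0>0$, depending on $Q$, $\mu$ and $\epsilon$ but not on $z$, such that $\operatorname{ess\,osc}_{Q_\rho(z)}D\bu\le C\rho^\alpha$ for all $\rho\le\rho_0$. It follows that, as $\rho\to0$, the means $(D\bu)_{Q_\rho(z)}$ converge uniformly on $\frac12Q$ to a function in $C^{\alpha,\frac\alpha2}_\loc$. This function equals $D\bu$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $U$ be the union of the sets $\frac12Q$, where $Q$ ranges over all $(\bP,\mu_0)$-cylinders and $\bP$ over $\R^{Nn}$. Then $U$ is open, and $D\bu\in C^{\alpha,\frac\alpha2}_\loc(U)$ by Lemma~\ref{lem:iter}. Since $\bV(D\bu)\in L^2_\loc$ and $D\bu\in L^1_\loc$, the sets $\Sigma_1$ and $\Sigma_2$ are null by Lebesgue's differentiation theorem for parabolic cylinders. It remains to show that every $z_0\in\Omega_T\setminus(\Sigma_1\cup\Sigma_2)$ lies in $U$.

For $r>0$ small, define $\bP(r)$ by $\bV(\bP(r))=(\bV(D\bu))_{Q_r(z_0)}$. Since $z_0\notin\Sigma_1$, \eqref{Eequiv} provides radii $r_j\to0$ such that, with $\bP_j:=\bP(r_j)$,
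\[
e_j:=\fint_{Q_{r_j}(z_0)}E_\bA(D\bu,\bP_j)\dz\ \longrightarrow\ 0 .
\]
By \eqref{Eequiv} and Jensen's inequality for $\phi_{|\bP_j|}$,
\[
\big|\bV\big((D\bu)_{Q_{r_j}(z_0)}\big)-\bV(\bP_j)\big|^2\le c\,e_j .
\]
Since $z_0\notin\Sigma_2$, the matrices $\bP_j$ are bounded. So the levels $\lambda_j:=|\bP_j|+\mu_0$ stay in a compact subset of $(0,\infty)$, and $K^{-1}\le\omega(\lambda_j)\le K$ for some $K\ge1$ independent of $j$.

The cylinder $Q^{(j)}:=Q^{\lambda_j}_{r_j/\sqrt K}(z_0)$ satisfies $Q_{r_j/K}(z_0)\subset Q^{(j)}\subset Q_{r_j}(z_0)$. For large $j$ it is compactly contained in $\Omega_T$, and
\[
\fint_{Q^{(j)}}E_\bA(D\bu,\bP_j)\dz\le K^{n+2}e_j\le\frac{\mu_0^2}{K}\le\mu_0^2\,\omega(\lambda_j).
\]
Thus $Q^{(j)}$ is a $(\bP_j,\mu_0)$-cylinder centered at $z_0$, and $z_0\in U$.
\end{proof}

\end{document}
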